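\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rint}{\mathcal{O}_F}
\newcommand{\disc}{D_F}
\newcommand{\fr}{F_{\mathbb R}}
\newcommand{\Her}{\mathcal{H}_n(\fr)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Integral Forms and Torsion Bounds in $K$-Theory]{Integral Forms and a Short Proof of the Torsion Bound in $K$-Theory over Totally Real and CM Fields}
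\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11H55, 11F75, 19D50}
\keywords{Perfect forms, well-rounded retract, integral Hermitian forms, $K$-theory of integers}

\begin{document}

\begin{abstract}
We give a short proof of de la Torre Dur\'an's bound for the torsion in $K_m(\rint)$, where $F$ is totally real or CM, and of the accompanying asymptotic bound for the number of perfect forms. Each cell of the well-rounded retract is encoded by a single integral Hermitian form of small determinant, and these forms are counted with Minkowski's second theorem. No transference theorem, volume estimate for Voronoi domains, subdivision or zeta function is needed.
\end{abstract}
\maketitle

\section*{Introduction}

Voronoi \cite{voronoi} proved that in each dimension $n$ there are finitely many perfect quadratic forms up to equivalence and scaling. Their number was bounded by $e^{O(n^4\log n)}$ by Soul\'e \cite{soule99}, by $e^{O(n^3\log n)}$ by Bacher \cite{bacher}, and by $e^{O(n^2\log n)}$ by van Woerden \cite{woerden}. The last exponent has the right order, by a theorem of Moshchevitin \cite{mosh1}.

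Perfect forms are the vertices of a contractible cell complex on which the general linear group acts. Soul\'e \cite{soule99,soule03} showed how a count of cells leads to a bound for the torsion in the $K$-theory of a ring of integers, and Bayer-Fluckiger, Emery and Houriet \cite{beh} sharpened his estimates. For totally real and CM fields, much stronger bounds were recently obtained by de la Torre Dur\'an \cite{dlt}. Our purpose is to give a simpler proof of the main theorem of that paper.

Throughout, $F$ is a totally real or CM field of degree $d$, with ring of integers $\rint$ and discriminant $\disc$. Given $n$, we put $b=nd+1$. If $F\cap\Q(\zeta_p)$ is $\Q$ or $\Q(\zeta_p)$ for every prime $p$, we may instead put $b=\max\{d,n\}+1$. For a finite abelian group $A$, let $\card_b A$ be the largest divisor of $|A|$ that is prime to $b!$.

\begin{introtheorem}
For $m\geq1$ and $n=2m+1$,
\[
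\log\card_b K_m(\rint)_{\tors}\leq(2nd)^{9n^2d}\,|\disc|^{4n^2+n}.
\]
In particular, the left-hand side is at most $e^{O(n^2d(\log n+\log d))}|\disc|^{O(n^2)}$, with absolute implied constants.
\end{introtheorem}

The second assertion is \cite[Theorem~4.5]{dlt}, with the same fields and the same values of $b$. The number of classes of perfect forms obeys the same estimate (Theorem~\ref{perfect}).

The idea is as follows. Given a cell, consider the matrices $xx^*$ attached to its minimal vectors, extract a basis of the space they span, and let $B$ be the sum of this basis. The matrix $B$ is integral and determines the cell. Since the sum has at most $n^2d$ terms, the inequality of arithmetic and geometric means shows that $B$ has small determinant. So it is enough to count integral forms of bounded determinant, and the classical proof of their finiteness already gives the required order.

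We now compare this with the earlier proofs. The argument of \cite{dlt} extends van Woerden's volumetric method. The table lists its steps and what takes their place here.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.17\textwidth}p{0.39\textwidth}p{0.33\textwidth}}
\hline
Step & In \cite{dlt} & Here\\
\hline
Short vectors & Banaszczyk's transference theorem and a covering radius bound for the different & Minkowski's second theorem\\
Counting cells & Volumes of iterated pyramids in a barycentric subdivision & One integral matrix per cell\\
Counting lattices & Solomon's zeta function identity & Listing $n$ generators\\
Boundary maps & A second volume argument & Reduction modulo $3$\\
\hline
\end{tabular}
\medskip
\caption{The ingredients of the two proofs.}
\end{table}

For $F=\Q$, Moshchevitin \cite[Section~4]{mosh2} counts the cells of all dimensions by triangulating the Voronoi domains. This avoids the pyramids, but it still rests on transference and on van Woerden's volume estimates.

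Several of our ingredients are known. The sum of $xx^*$ over \emph{all} minimal vectors is used to test cells for equivalence; see Batut \cite{batut} and Coulangeon and Nebe \cite[Lemma~5.3]{cn}. Our contribution is to shorten this sum, so that its determinant is small, and to use it for counting. Passing to a sublattice of finite index is also a feature of \cite{bacher,dlt}. The passage from cells to $K$-theory is Soul\'e's, and as in \cite{soule03,beh} we carry it out on Ash's well-rounded retract. Besides Ash's theorem and Minkowski's, we quote only the results on the Hurewicz map and on homological stability that are also quoted in \cite{dlt}.

\section{Preliminaries}

\subsection{Hermitian Forms and Minkowski's Theorem}

Fix $n\geq2$ and put
\[
\Gamma=\GL_n(\rint),\qquad r=nd,\qquad c=r^r|\disc|^n.
\]
The letter $v$ runs over all $d$ embeddings of $F$ in $\mathbb C$. For a matrix $A$ over $\fr=F\otimes_\Q\mathbb R$, we write $A_v$ for its image under $v$ and $A^*$ for its conjugate transpose, so that $(A^*)_v=(A_v)^*$. We call $A$ \emph{integral} if its entries lie in $\rint$. Because $F$ is totally real or CM, $A^*$ is integral whenever $A$ is.

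The $n\times n$ matrices with $A^*=A$ form a real vector space $\Her$ of dimension at most $n^2d=nr$. For $A,B\in\Her$ and $x\in\fr^n$, set
\[
\langle A,B\rangle=\sum_v\tr(A_vB_v),\qquad \hat x=xx^*,\qquad A(x)=\langle A,\hat x\rangle=\sum_v x_v^*A_vx_v.
\]
Let $C_{F,n}\subset\Her$ be the set of \emph{positive-definite} forms, those $A$ for which every $A_v$ is positive definite. For such a form we put $\Delta(A)=\prod_v\det A_v$. The forms $g^*Ag$ with $g\in\Gamma$ make up the \emph{class} of $A$.

\begin{lemma}\label{minkowski}
For every $A\in C_{F,n}$ there are $F$-linearly independent $z_1,\dots,z_n\in\rint^n$ such that
\[
\bigl(A(z_1)\cdots A(z_n)\bigr)^d\leq c\,\Delta(A).
\]
\end{lemma}
\begin{proof}
With the quadratic form $x\mapsto A(x)$, the group $\rint^n$ is a Euclidean lattice of rank $r$ and squared covolume $|\disc|^n\Delta(A)$. By Minkowski's second theorem \cite[Chapter~VIII]{cassels}, it contains $\Q$-linearly independent vectors $y_1,\dots,y_r$ with
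\[
A(y_1)\leq\dots\leq A(y_r),\qquad A(y_1)\cdots A(y_r)\leq r^r|\disc|^n\Delta(A).
\]
Suppose that $z_1,\dots,z_{i-1}$ have been chosen. Their $F$-span has dimension $(i-1)d$ over $\Q$, so it misses one of $y_1,\dots,y_{(i-1)d+1}$, which we take as $z_i$. Then $A(z_i)^d\leq A(y_{(i-1)d+1})\cdots A(y_{id})$, and we multiply over $i$.
\end{proof}

\subsection{Perfect Forms and the Well-Rounded Retract}

\begin{definition}
Let $h\in C_{F,n}$ have minimum $1$ on $\rint^n\setminus\{0\}$, and let $M(h)=\{x\in\rint^n:h(x)=1\}$ be its finite set of minimal vectors. The form $h$ is \emph{well rounded} if $M(h)$ spans $F^n$ over $F$, and \emph{perfect} if the $\hat x$ with $x\in M(h)$ span $\Her$ over $\mathbb R$. Let $W$ be the space of well-rounded forms. A \emph{cell} is a nonempty set of the form $\sigma=\{h\in W:M(h)=M\}$, and we write $M(\sigma)=M$.
\end{definition}

The next theorem is due to Ash \cite{ash}. An account in terms of these cells is given in \cite[Section~3]{schoennenbeck}.

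\begin{theorem}\label{retract}
The space $W$ is contractible. Its cells are relative interiors of convex polytopes, and they make $W$ a regular CW complex.
\end{theorem}

The group $\Gamma$ acts on $W$ by $g\cdot h=(g^{-1})^*hg^{-1}$. Since $M(g\cdot h)=gM(h)$, it permutes the cells. The stabilizer $\Gamma_\sigma$ of a cell is finite, because it permutes the finite spanning set $M(\sigma)$.

\section{Integral Forms of Bounded Determinant}

\begin{lemma}\label{integers}
For $Y\geq1$, at most $(3Y)^d$ elements $\alpha\in\rint$ satisfy $|\alpha_v|\leq Y$ for all $v$.
\end{lemma}
\begin{proof}
Let $q=\lfloor2Y\rfloor+1\leq3Y$. If two such elements $\alpha,\alpha'$ are congruent modulo $q$, then $(\alpha-\alpha')/q$ is an algebraic integer whose norm has absolute value less than $1$, so $\alpha=\alpha'$. There are $q^d$ residue classes.
\end{proof}

\begin{theorem}\label{classes}
Let $P\geq1$. The integral forms $B\in C_{F,n}$ with $c\,\Delta(B)\leq P$ lie in at most $3^{nr}P^s$ classes, where
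\[
s=\frac nd+\frac{n+1}2+n.
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{minkowski} to $B$, let $Z$ be the matrix with columns $z_1,\dots,z_n$, and put
\[
G=Z^*BZ,\qquad L=Z^{-1}\rint^n.
\]
The pair $(G,L)$ determines the class of $B$. Indeed, if $B'$ and $Z'$ give the same pair, then $g=Z'Z^{-1}$ maps $\rint^n$ onto itself and $g^*B'g=B$. We count the pairs in three steps.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The matrix $G$ is integral, so the numbers $a_i=B(z_i)=\operatorname{Tr}_{F/\Q}(G_{ii})$ are positive integers. They satisfy $(a_1\cdots a_n)^d\leq P$. Hence there are at most $P^{n/d}$ choices for $(a_1,\dots,a_n)$.

\item Each $G_v$ is positive definite, so $0<(G_{ii})_v\leq a_i$ and $|(G_{ij})_v|\leq\sqrt{a_ia_j}$. Once the $a_i$ are fixed, Lemma~\ref{integers} leaves at most
\[
\prod_{i\leq j}\bigl(3\sqrt{a_ia_j}\bigr)^d=3^{r(n+1)/2}(a_1\cdots a_n)^{d(n+1)/2}\leq3^{nr}P^{(n+1)/2}
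\]
choices for $G$.

\item Since $Z$ and $GZ^{-1}=Z^*B$ are integral, $\rint^n\subseteq L\subseteq G^{-1}\rint^n$. By Hadamard's inequality,
\[
[G^{-1}\rint^n:\rint^n]=\Delta(G)\leq(a_1\cdots a_n)^d\leq P.
\]
The $\rint$-module $L/\rint^n$ is generated by $n$ elements of $G^{-1}\rint^n/\rint^n$, namely the images of the columns of $Z^{-1}$. So, once $G$ is fixed, there are at most $P^n$ choices for $L$.
\end{enumerate}
The product of the three bounds is $3^{nr}P^s$.
\end{proof}

\section{Bounds on the Cells of the Well-Rounded Retract}

\subsection{The Integral Form Attached to a Cell}

\begin{definition}
A \emph{frame} of a cell $\sigma$ is a subset $S\subseteq M(\sigma)$ such that $(\hat x)_{x\in S}$ is a basis of the real span of $\{\hat x:x\in M(\sigma)\}$. We put $B_S=\sum_{x\in S}\hat x$.
\end{definition}

Every cell has a frame. The matrix $B_S$ is integral, and
\begin{equation}\label{pairing}
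\langle h,B_S\rangle=|S|\leq nr\qquad\text{for all }h\in\sigma.
\end{equation}

\begin{lemma}\label{small}
The form $B=B_S$ is positive definite, and $\Delta(B)\leq n^rc$.
\end{lemma}
\begin{proof}
For $w\in\mathbb C^n$ we have $w^*B_vw=\sum_{x\in S}|x_v^*w|^2\geq0$. If this vanishes, then the linear functional $A\mapsto w^*A_vw$ vanishes at $\hat x$ for all $x\in S$, hence for all $x\in M(\sigma)$. The corresponding vectors $x_v$ span $\mathbb C^n$, so $w=0$.

Now let $h\in\sigma$. The matrices $h_vB_v$ are products of two positive-definite matrices, so their $r$ eigenvalues in all are positive. These have product $\Delta(h)\Delta(B)$, and by \eqref{pairing} their mean is at most $n$. Therefore $\Delta(h)\Delta(B)\leq n^r$. Since $h$ has minimum $1$, Lemma~\ref{minkowski} gives $\Delta(h)\geq1/c$.
\end{proof}

The next proof is the classical argument showing that Voronoi domains do not overlap; compare \cite[Lemma~3.2]{woerden}.

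\begin{lemma}\label{injective}
Let $S$ and $S'$ be frames of cells $\sigma$ and $\sigma'$. If $B_S=B_{S'}$, then $\sigma=\sigma'$.
\end{lemma}
\begin{proof}
Take $h\in\sigma$ and $h'\in\sigma'$. By \eqref{pairing},
\[
|S|=\langle h,B_{S'}\rangle=\sum_{x\in S'}h(x)\geq|S'|.
\]
By symmetry $|S|=|S'|$, so $h(x)=1=h'(x)$ for all $x\in S'$. Thus $\langle h-h',\hat x\rangle=0$ for all $x\in S'$, and hence for all $x\in M(\sigma')$. This shows that $M(\sigma')\subseteq M(\sigma)$, and symmetry gives equality.
\end{proof}

\subsection{Counting Orbits and Incidences}

\begin{theorem}\label{cells}
The number of $\Gamma$-orbits of cells of $W$, of all dimensions together, is at most
\[
\varepsilon:=(3r^9)^{nr}|\disc|^{4n^2+n}.
\]
\end{theorem}
\begin{proof}
If $S$ is a frame of $\sigma$ and $g\in\Gamma$, then $g^*S$ is a frame of $g^*\cdot\sigma$ and $B_{g^*S}=g^*B_Sg$. By Lemma~\ref{injective}, cells in different orbits therefore give forms in different classes. By Lemma~\ref{small} these forms satisfy $c\,\Delta(B_S)\leq n^rc^2\leq r^{3r}|\disc|^{2n}$. So Theorem~\ref{classes} bounds the number of orbits by $3^{nr}r^{3rs}|\disc|^{2ns}$. We always have $s\leq3n$. If $d\geq2$, then $2ns\leq4n^2+n$, and if $d=1$, then $|\disc|=1$.
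\end{proof}

Only the logarithm of the next bound enters the final estimate, so a crude argument suffices.

\begin{lemma}\label{cofaces}
A cell $\tau$ lies in the closure of at most $\delta:=2^{3^r}$ cells.
\end{lemma}
\begin{proof}
Let $h\in\tau$. For the norm $\sqrt{h(\cdot)}$, two minimal vectors are at distance at most $2$, while nonzero vectors of $3\rint^n$ have length at least $3$. So the minimal vectors are distinct modulo $3$, and $|M(\tau)|\leq3^r$. If $\tau\subseteq\overline\sigma$, then $M(\sigma)\subseteq M(\tau)$ by continuity, and this subset determines $\sigma$.
\end{proof}

\section{Two Applications}

\subsection{The Number of Perfect Forms}

\begin{theorem}\label{perfect}
The perfect forms of minimum $1$ in $C_{F,n}$ lie in at most $\varepsilon$ classes, and $\varepsilon\leq e^{O(n^2d(\log n+\log d))}|\disc|^{4n^2+n}$.
\end{theorem}
\begin{proof}
If $h$ is perfect, then the identity matrix is a real linear combination of the $xx^*$ with $x\in M(h)$, so $M(h)$ spans $F^n$. The equations $\langle h,\hat x\rangle=1$ for $x\in M(h)$ determine $h$. Hence $\{h\}$ is a cell of $W$, and Theorem~\ref{cells} applies.
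\end{proof}

\begin{remark}
This implies the asymptotic estimate of \cite[Theorem~4.1]{dlt}, where the exponent of $|\disc|$ is at least $4n^2+2n$. The absolute constant in our exponential factor is larger than the one given by the explicit formula there, because steps (i) and (iii) of Theorem~\ref{classes} are deliberately wasteful.

They are easy to tighten. Take $F=\Q$, so that $c=n^n$ and $P=n^{3n}$. In (i), the number of tuples is at most $\sum(P/(a_1\cdots a_n))^2\leq2^nP^2$. In (iii), we have $[L:\Z^n]^2=\Delta(G)/\Delta(B)\leq c$. A lattice containing $\Z^n$ with index $j$ is reached by steps of nondecreasing prime index $p$, each with at most $p^n$ choices. So there are at most $j^n$ such lattices, and at most $c^{(n+1)/2}$ choices for $L$. The number of orbits of cells is therefore at most $e^{2n^2\log n+O(n^2)}$. The bounds in \cite{woerden,mosh2} have $5/2$ in place of $2$.
\end{remark}

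\subsection{Torsion in the $K$-Theory of $\rint$}

Let $m\geq1$ and $n=2m+1$, and let $b$ be as in the introduction. We use two standard results.
\begin{enumerate}[label=(\alph*)]
\item The kernel of the Hurewicz map $K_m(\rint)\to H_m(\GL(\rint),\Z)$ has no element of prime order $p>m+1$. This is a weak form of a theorem of Arlettaz \cite[Theorem~1.5]{arlettaz}.
\item The map $H_m(\GL_n(\rint),\Z)\to H_m(\GL(\rint),\Z)$ is an isomorphism for $n\geq2m+1$, by van der Kallen's stability theorem \cite[Theorem~4.11]{vdk}.
\end{enumerate}
Put $R=\Z[1/b!]$. Since $b>m+1$, these results give an injection
\begin{equation}\label{hurewicz}
K_m(\rint)\otimes R\hookrightarrow H_m(\Gamma,R).
\end{equation}

The values of $b$ come from \cite[Lemma~4.3]{dlt}, and the second lemma below is Gabber's (see \cite{soule99}). We include both proofs.

\begin{lemma}\label{primes}
The order of every finite subgroup of $\Gamma$ is invertible in $R$.
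\end{lemma}
\begin{proof}
If a prime $p$ divides the order, then $\Gamma$ has an element of order $p$. One of its eigenvalues is a primitive $p$-th root of unity, so $[F(\zeta_p):F]\leq n$ and $p-1\leq nd$. Moreover $p-1\leq n$ if $F\cap\Q(\zeta_p)=\Q$, and $p-1\leq d$ if $\Q(\zeta_p)\subseteq F$. Thus $p\leq b$ for either choice of $b$.
\end{proof}

\begin{lemma}\label{gabber}
If an integer matrix $A$ has at most $\varepsilon$ rows, each of Euclidean length at most $\delta$, then $|(\coker A)_{\tors}|\leq\delta^{\varepsilon}$.
\end{lemma}
\begin{proof}
Let $\rho\leq\varepsilon$ be the rank of $A$. By the Smith normal form, the order in question is the greatest common divisor of the $\rho\times\rho$ minors. One of these is nonzero, and by Hadamard's inequality its absolute value is at most $\delta^\rho$.
\end{proof}

\begin{theorem}\label{main}
We have $\log\card_bK_m(\rint)_{\tors}\leq(2nd)^{9n^2d}|\disc|^{4n^2+n}$.
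\end{theorem}
\begin{proof}
The module $C_k(W,R)$ of cellular chains is the direct sum, over the orbits of $k$-cells $\sigma$, of the modules induced from the orientation characters of the groups $\Gamma_\sigma$. It is projective over $R[\Gamma]$ by Lemma~\ref{primes}. As $W$ is contractible, the complex of coinvariants $V_*=C_*(W,R)_\Gamma$ computes $H_*(\Gamma,R)$.

The orbit of $\sigma$ contributes $R$ to $V_k$ if $\Gamma_\sigma$ preserves the orientation of $\sigma$, and $R/2R=0$ otherwise. Let $\Sigma_k$ be a set of oriented representatives of the orbits of the first kind. Then $\Sigma_k$ is a basis of $V_k$. For $\sigma\in\Sigma_{m+1}$, the boundary in $V_m$ is
\[
\partial\sigma=\sum_{\tau\in\Sigma_m}\ \sum_{g\in\Gamma}[\sigma:g\tau]\,\frac{\tau}{|\Gamma_\tau|},
\]
where $[\,\cdot:\cdot\,]\in\{0,\pm1\}$ is the incidence number of oriented cells of $W$. Note that $[\sigma:g\tau]=[g^{-1}\sigma:\tau]$. So in the rescaled bases $\sigma/|\Gamma_\sigma|$ and $\tau/|\Gamma_\tau|$, the map $\partial\colon V_{m+1}\to V_m$ has the matrix $A$ with integer entries
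\[
A_{\tau\sigma}=\frac1{|\Gamma_\sigma|}\sum_{g\in\Gamma}[g^{-1}\sigma:\tau]=\sum_{g\in\Gamma/\Gamma_\sigma}[g\sigma:\tau].
\]
Each $(m+1)$-cell of $W$ occurs at most once among the $g\sigma$ on the right, as $\sigma$ and $g$ vary. Hence $\sum_\sigma|A_{\tau\sigma}|\leq\delta$ for every $\tau$, by Lemma~\ref{cofaces}. By Theorem~\ref{cells}, $A$ has at most $\varepsilon$ rows.

Finally, $H_m(\Gamma,R)$ is a submodule of $V_m/\partial V_{m+1}=(\coker A)\otimes R$. So \eqref{hurewicz} and Lemma~\ref{gabber} give
\[
\log\card_bK_m(\rint)_{\tors}\leq\varepsilon\log\delta\leq3^r\varepsilon\leq(2r)^{9nr}|\disc|^{4n^2+n}.\qedhere
\]
\end{proof}

\end{document}
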